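\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}

\title{Realizing Finite Groups as Automorphism Groups of Endomorphisms of $\mathbb{P}^N$}
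\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Hutz, Mayer, and Weinreich proved that each finite subgroup of $\PGL_2(\bar{\FF}_p)$ is the full automorphism group of a rational map. We extend their theorem to every dimension and every perfect field $K$: a finite subgroup $\Gamma$ of $\PGL_{N+1}(\bar K)$ is the full automorphism group of an endomorphism of $\PP^N$ defined over $K$ if and only if it is Galois stable. This fails over imperfect fields. Over $\bar K$, a general endomorphism of degree $d>|\Gamma|$ that commutes with $\Gamma$ has no other automorphisms, and $\Gamma$ is always realized in degree at most $2|\Gamma|$. On the projective line we determine, for every finite group and every characteristic, all the degrees in which the group is realized.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p\geq 0$ and an integer $N\geq 1$. An endomorphism of $\PP^N$ of degree $d$ is given by $N+1$ forms of degree $d$ with no common zero. Unless we say otherwise, $d\geq 2$. These maps form a variety $\End_d$, on which $\PGL_{N+1}(k)$ acts by
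\[ f^\sigma=\sigma^{-1}\circ f\circ\sigma . \]
The stabilizer $\Aut(f)$ is the \emph{automorphism group} of $f$, and it is finite \cite{PST}.

For a finite group $\Gamma\subset\PGL_{N+1}(k)$, let $\End_d^\Gamma$ be the set of $f\in\End_d$ with $\Gamma\subseteq\Aut(f)$. We call $d$ \emph{admissible} for $\Gamma$ if this set is nonempty. We call $\Gamma$ \emph{realizable in degree $d$} if some $f\in\End_d$ has $\Aut(f)=\Gamma$. The two notions differ, since every map in $\End_d^\Gamma$ may have extra automorphisms. This article concerns two questions.
\begin{enumerate}
\item Which finite subgroups of $\PGL_{N+1}$ are realizable, and over which fields?
\item In which degrees is a given group realizable?
\end{enumerate}
Over a perfect field, the first question has a complete answer.

\begin{thm}\label{thm_main}
Let $K$ be a perfect field and let $N\geq1$. A finite subgroup of $\PGL_{N+1}(\bar K)$ equals $\Aut(f)$ for some endomorphism $f$ of $\PP^N$ defined over $K$ if and only if it is stable under $\Gal(\bar K/K)$.
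\end{thm}

Here $\Aut(f)$ is taken over $\bar K$. In particular, every finite subgroup of $\PGL_{N+1}(k)$ is realizable. Perfectness cannot be dropped, by Proposition \ref{prop_imperfect}.

We recall what was known. The case $N=1$, $K=\bar\FF_p$ of Theorem \ref{thm_main} is the main theorem of Cai-Hutz-Mayer-Weinreich \cite{CHMW}. They construct a map for each group in Dickson's classification, and for many of the groups they show that its degree is minimal. For $N=1$ in characteristic $0$, the subject goes back to Klein and to Doyle-McMullen \cite{DM}. There, the admissible degrees and the dimensions of the corresponding loci were found by Miasnikov-Stout-Williams \cite{MSW}; see also Hidalgo-Quispe \cite{HQ}. Gontmacher-Hutz-Jorgenson-Srimani-Xu \cite[Theorem 1.3]{GHJSX} realize each finite subgroup of $\PGL_2(\mathbb C)$, up to conjugacy, over $\mathbb Q$, superseding a contrary assertion about the tetrahedral group in \cite{dFH}.

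For $N\geq2$, Levy \cite{Levy} showed that a general endomorphism has trivial automorphism group. De Faria and Hutz \cite{dFH} used nonmodular invariant theory to obtain infinitely many $f$ with $\Gamma\subseteq\Aut(f)$. We know of no earlier general result giving equality when $N\geq 2$, even over $\mathbb C$.

\begin{notation}
Let $n=|\Gamma|$, and write $n=n_pn'$, where $n_p$ is the largest power of $p$ dividing $n$ (and $n_p=1$ if $p=0$). The group $\Gamma$ is \emph{$p$-regular} if $n_p=1$ and \emph{$p$-irregular} otherwise. Let $V=k^{N+1}$. For $H\subseteq\Gamma$, let $\tilde H$ be the preimage of $H$ in $\GL(V)$, and put $G=\tilde\Gamma$. A character $\psi\colon\tilde H\to k^\times$ has \emph{weight} $j$ if $\psi(t)=t^j$ for all scalars $t$. Its eigenspace in $V$ is denoted $V_\psi$.
\end{notation}

\begin{thm}\label{thm_degrees}
Let $\Gamma\subset\PGL_{N+1}(k)$ have order $n$, and let $d>n$.
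\begin{enumerate}
\item\label{deg_general} The maps with $\Aut(f)=\Gamma$ contain a dense open subset of $\End_d^\Gamma$. Thus $\Gamma$ is realizable in degree $d$ if and only if $d$ is admissible.
\item\label{deg_criterion} Suppose that $n_p\mid d$. Then $\Gamma$ is realizable in degree $d$ if and only if $G$ has a character $\chi$ of weight $d-1$ such that
\begin{equation}\label{eq_criterion}
\dim V_\psi\leq\dim V_{\psi^d/\chi}
\end{equation}
for every subgroup $H\subseteq\Gamma$ and every character $\psi$ of $\tilde H$ of weight $1$.
\item\label{deg_explicit} If $d\equiv0\pmod{n_p}$ and $d\equiv1\pmod{n'}$, then $\Gamma$ is realizable in degree $d$.
\end{enumerate}
In particular, $\Gamma$ is realizable in some degree at most $2n$, and in degree $n+1$ if it is $p$-regular.
\end{thm}

For $p$-regular groups, and so for all groups in characteristic $0$, part \eqref{deg_criterion} decides every degree $d>n$. The hypothesis $d>n$ in part \eqref{deg_general} cannot be weakened to $d\geq n$, as the translation group $\FF_q\subset\PGL_2(k)$ with $q>2$ shows (Table \ref{tab_degrees}). The degree $n+1$ is within $1$ of the best general bound in every dimension (Remark \ref{rmk_examples}).

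On the projective line we remove all restrictions on the degree.

\begin{notation}
We write $C_m$ and $D_{2m}$ for the cyclic and dihedral groups of orders $m$ and $2m$, where $m\geq2$ and $p\nmid m$. The letter $q$ denotes a power of $p$. For a finite additive group $0\neq\Lambda\subset k$, put $Q=|\Lambda|$ and $\mu(\Lambda)=\{a\in k^\times:a\Lambda=\Lambda\}$. If $\mu(\Lambda)$ contains the group $\mu_e$ of order $e$, we put
\[ \Lambda\rtimes\mu_e=\{z\mapsto az+b: a\in\mu_e,\ b\in\Lambda\}. \]
These are the \emph{$p$-semi-elementary} groups.
\end{notation}

\begin{thm}\label{thm_line}
Let $\Gamma\subset\PGL_2(k)$ have order $n$, and let $d\geq2$. Then $d$ is admissible for $\Gamma$ if and only if it satisfies the condition in the second column of Table \ref{tab_degrees}. The group $\Gamma$ is realizable in degree $d$ if and only if $d$ is admissible and does not appear in the third column.
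\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
$\Gamma$ & Admissible $d$ & Exceptions\\
\midrule
$1$ & all & none\\
$C_m$ & $0,\pm1 \bmod m$ & $d=m-1$\\
$D_{2m}$ & $\pm1\bmod m$ & $d=m-1$, if it is a power of $p$ and $m\neq3$\\
$A_4$, $p\neq2,3$ & $1 \bmod 2$ & $d=5$\\
$S_4$, $p\neq2,3$ & $\pm1\bmod 6$ & $d=p\in\{5,7,11\}$\\
$A_5$, $p\neq2,3,5$ & $\pm1,\pm11\bmod 30$ & $d=p\in\{11,19,29\}$\\
$A_5$, $p=3$ & $1,9,21,49\bmod 60$ & $d=9$\\
$\Lambda\rtimes\mu_e$ & $0,\,1,\,Q,\,1-Q\bmod n$ & $d=Q$, if $\mu_e\neq\mu(\Lambda)$\\
$\PGL_2(\FF_q)$ & $1,\,q,\,q^2,\,1+q-q^2\bmod n$ & none\\
$\PSL_2(\FF_q)$, $q$ odd & $1,\,q,\,q^2,\,1+q-q^2\bmod n$ & $d=q$ and $d=q^2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Degrees for the finite subgroups of $\PGL_2(k)$.}
\label{tab_degrees}
\end{table}

In characteristic $0$ the second column is due to \cite{MSW}, whose arXiv version prints the residue $21$ in place of $29$ for $A_5$. The table recovers the minimal degrees found in \cite{CHMW} and supplies the remaining ones. For instance, the minimal degree for $\Lambda\rtimes\mu_e$ is $Q$ if $\mu_e=\mu(\Lambda)$. Otherwise it is $Q+1$ for $e=1$ and $n-Q+1$ for $e>1$. The example in \cite{CHMW} has degree $n+Q$. Proposition \ref{prop_types} also gives the dimensions of the families of symmetric maps.

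Two matters remain open when $N\geq2$. We do not treat the degrees $d\leq n$. Also, if $n_p\nmid d$, we reduce realizability to admissibility but give no closed criterion for the latter.

The proofs need neither generators for rings of invariants nor, when $N\geq2$, a classification of finite subgroups. In Section \ref{sect_maps} we construct maps commuting with $\Gamma$ by means of norms and transfers. In Section \ref{sect_extra} we exclude extra automorphisms for $N\geq2$, by deforming a map without moving its fixed points. Section \ref{sect_line} treats $N=1$ using $1$-forms on $\PP^1/\Gamma$, and completes the proofs of Theorems \ref{thm_degrees} and \ref{thm_line}. Section \ref{sect_fields} proves Theorem \ref{thm_main}.

\section{Maps with prescribed symmetries}\label{sect_maps}

\subsection{Norms and transfers}
Let $R_d$ be the space of forms of degree $d$ on $V$. We use $x$ for a nonzero vector, for its image in $\PP^N$, and for the identity map in $R_1\otimes V$. For $\Phi\in R_d\otimes V$ and $g\in\GL(V)$, put $\Phi^g(x)=g^{-1}\Phi(gx)$. We call $\Phi$ \emph{base point free} if it vanishes only at $0$. It then defines a map $f_\Phi\in\End_d$.

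For each of the finitely many characters $\chi$ of $G$ of weight $d-1$, put
\begin{align*}
\cC_\chi&=\{\Phi\in R_d\otimes V:\Phi^g=\chi(g)\Phi\text{ for all }g\in G\},\\
\cI_\chi&=\{h\in R_{d-1}:h\circ g=\chi(g)h\text{ for all }g\in G\}.
\end{align*}
Then $\cI_\chi\, x\subseteq\cC_\chi$. The locus $\End_d^\Gamma$ is the disjoint union of the closed sets $\End_d\cap\PP(\cC_\chi)$, and each of these is empty or irreducible.

We use projective versions of two standard operations of invariant theory; see \cite{Smith}. Choose a lift $g_\gamma\in G$ of each $\gamma\in\Gamma$, with $g_1=1$. For $\Psi\in R_d\otimes V$ and $P\in R_{d-1}$, the \emph{transfers}
\[ \Tr(\Psi)=\sum_{\gamma\in\Gamma}\chi(g_\gamma)^{-1}\Psi^{g_\gamma}\in\cC_\chi,\qquad
\Tr(P)=\sum_{\gamma\in\Gamma}\chi(g_\gamma)^{-1}P\circ g_\gamma\in\cI_\chi \]
do not depend on the lifts. The \emph{norm} of a linear form $\ell$ is $\Nm(\ell)=\prod_\gamma\ell\circ g_\gamma$.

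If $g\in G$ has image $\bar g\in \Gamma$, write $g_\gamma g=c_\gamma(g)g_{\gamma\bar g}$ and put $\nu(g)=\prod_\gamma c_\gamma(g)$. Then
\begin{equation}\label{eq_norm}
\Nm(\ell)\circ g=\nu(g)\Nm(\ell),\qquad g^n=\nu(g)\cdot 1.
\end{equation}
The first identity shows that $\nu$ is a character of weight $n$. The second follows by multiplying the $c_\gamma(g)$ along the cycles of $\gamma\mapsto\gamma\bar g$. Since $p$-th roots in $k$ are unique, $\nu_0=\nu^{1/n_p}$ is a character of weight $n'$.

If $\Gamma$ is a $p$-group, then $\nu_0$ has weight $1$, and its kernel maps isomorphically onto $\Gamma$. In this way we regard each $p$-subgroup of $\PGL(V)$ as a subgroup of $\GL(V)$. Every character is trivial on such a subgroup.

\subsection{Removing base points}

\begin{prop}\label{prop_bpf}
If $\cC_\chi$ has a base point free element, then \eqref{eq_criterion} holds for all $H$ and $\psi$. The converse is true when $d\geq n$ and $n_p\mid d$.
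\end{prop}

\begin{proof}
For $\Phi\in\cC_\chi$, $x\in V_\psi$, and $g\in\tilde H$, we have $\psi(g)^d\Phi(x)=\Phi(gx)=\chi(g)g\Phi(x)$. Hence
\begin{equation}\label{eq_eigen}
\Phi(V_\psi)\subseteq V_{\psi^d/\chi}.
\end{equation}
Endomorphisms are finite, which gives the first assertion.

For the converse, let $x$ be a point with stabilizer $H$, and let $\psi$ be the character by which $\tilde H$ acts on $x$. We claim that evaluation at $x$ maps $\cC_\chi$ onto $V_{\psi^d/\chi}$. Let $v$ lie in this space, and let $S$ be a Sylow $p$-subgroup of $H$, trivial if $p=0$. Then $S$ fixes the vectors $x$ and $v$. The integer $d/|S|$ is at least $|\Gamma x|$, so some form $P_0$ of this degree vanishes on $\Gamma x\setminus\{x\}$ but not at $x$. The $S$-invariant form $P=\prod_{s\in S}P_0\circ s$ of degree $d$ has the same property. The sum
\[ \Phi=\sum_{\gamma\in S\backslash\Gamma}\chi(g_\gamma)^{-1}(Pv)^{g_\gamma} \]
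is well defined and lies in $\cC_\chi$. At $x$, each term with $\gamma\in H$ equals $P(x)v$, and the others vanish. So $\Phi(x)=[H:S]P(x)v$. As $[H:S]\neq0$ in $k$, the claim follows.

The points with given $(H,\psi)$ form a locally closed set of dimension at most $\dim V_\psi-1$. By the claim and \eqref{eq_criterion}, vanishing at one of them imposes at least $\dim V_\psi$ independent conditions on $\cC_\chi$. So a general element of $\cC_\chi$ vanishes at none of them. There are finitely many pairs $(H,\psi)$, and the proposition follows.
\end{proof}

\begin{lem}\label{lem_character}
If $d\equiv1\pmod{n'}$, then $\chi=\nu_0^{(d-1)/n'}$ satisfies \eqref{eq_criterion} for all $H$ and $\psi$.
\end{lem}

\begin{proof}
If $V_\psi\neq0$, then $\psi^n=\nu$ on $\tilde H$ by \eqref{eq_norm}. Hence $\psi^{n'}=\nu_0$, and $\psi^d/\chi=\psi$.
\end{proof}

\begin{rmk}\label{rmk_examples}
(1) Let $\Gamma$ be generated by $g=\diag(\zeta,1,\dots,1)$, where $\zeta$ has order $n$ and $N\geq2$. The inequality \eqref{eq_criterion} for the large eigenspace forces $\chi(g)=1$. For the small eigenspace it then gives $\zeta^d\in\{1,\zeta\}$. So no degree $2\leq d<n$ is admissible. For $N=1$, Table \ref{tab_degrees} shows that $C_n$ is not realizable in degree less than $n$.

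(2) Some groups force $p\mid d$. Let $\FF_p^2$ act on $k^3$ by $x_i\mapsto x_i+b_ix_0$ for $i=1,2$. The invariants are generated by $x_0$ and the two forms $x_i^p-x_0^{p-1}x_i$, so every invariant form of degree prime to $p$ is divisible by $x_0$. Let $(\Phi_0,\Phi_1,\Phi_2)$ be equivariant of degree $d$, with $p\nmid d$. Then $\Phi_0=x_0h$ with $h$ invariant. The forms $\Phi_i-x_ih$ are invariant too, so
\begin{equation}\label{eq_radial}
\Phi=h\,x\quad\text{on the plane }x_0=0.
\end{equation}
If $d\geq2$, then $\Phi$ has a base point.
\end{rmk}

\section{Extra automorphisms in dimension at least two}\label{sect_extra}

In this section we prove Theorem \ref{thm_degrees} part \eqref{deg_general} for $N\geq2$. Fix $d>n$ and a character $\chi$ such that $\cC=\cC_\chi$ has a base point free element, and put $\cI=\cI_\chi$. We must show that $\Aut(f_\Phi)=\Gamma$ for general $\Phi\in\cC$.

\subsection{From maps to vector fields}
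Let $\bar\Phi$ be the class of $\Phi\in R_d\otimes V$ modulo $R_{d-1}x$. By the Euler sequence, it is a section of $T_{\PP^N}(d-1)$. A point $x$ is a zero of $\bar\Phi$ when $\Phi(x)=ax$ for some $a\in k$. In that case $D\Phi_x-a$ induces an endomorphism $J_x(\Phi)$ of $V/kx$, which depends only on $\bar\Phi$ and the vector $x$. The zero is \emph{simple} if $J_x(\Phi)$ is invertible.

In a family of sections, the zero scheme is \'etale over the base at a simple zero, so simple zeros persist under deformation. If $\Phi$ is base point free, the zeros of $\bar\Phi$ are the fixed points of $f_\Phi$, which are finite in number because $d\geq2$.

Let $T(\Phi)\subseteq\PGL(V)$ be the stabilizer of $k\bar\Phi$. It contains $\Aut(f_{\Phi+hx})$ whenever $\Phi+hx$ is base point free.

\begin{lem}\label{lem_finite}
If $\bar\Phi$ has finitely many zeros and its simple zeros span $V$, then $T(\Phi)$ is finite.
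\end{lem}

\begin{proof}
Let $T_0\subseteq\GL(V)$ be the preimage of the identity component of $T(\Phi)$. It is connected, it acts on $\bar\Phi$ by a character $c$, and it acts on each zero $x$ by a character $\psi_x$. For $g\in T_0$,
\[ c(g)J_x(\Phi)=J_x(\Phi^g)=\psi_x(g)^{d-1}\,g^{-1}J_x(\Phi)\,g. \]
If $x$ is simple, taking determinants gives $\psi_x^{N(d-1)}=c^N$. A connected group has no nontrivial algebraic character of finite order, so $\psi_x$ is the same for all simple zeros. They span $V$, so $T_0$ consists of scalars.
\end{proof}

\begin{prop}\label{prop_reduction}
Assume the following two statements.
\begin{enumerate}
\item[(A)] For each $G$-stable subspace $W\subsetneq V$, there is a $\Psi\in\cC$ that vanishes on $W$ and such that $\bar\Psi$ has a simple zero outside $W$.
\item[(B)] Let $\Phi\in\cC$ be general. If $g\in\GL(V)$ and $c\in k^\times$ satisfy $\Phi^g=c\Phi$ and $h\circ g=ch$ for all $h\in\cI$, then $g\in G$.
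\end{enumerate}
Then $\Aut(f_\Phi)=\Gamma$ for general $\Phi\in\cC$.
\end{prop}

\begin{proof}
Choose $\Phi\in\cC$ for which the span $W$ of the simple zeros of $\bar\Phi$ has the largest possible dimension. This span is $G$-stable. Suppose that $W\neq V$, and take $\Psi$ as in (A). Each simple zero $x$ of $\bar\Phi$ is a zero of $\bar\Psi+t\bar\Phi$, and $J_x(\Psi)+tJ_x(\Phi)$ is invertible for general $t\in k$. By persistence, $\bar\Psi+t\bar\Phi$ also has a simple zero outside $W$ for general $t$. This contradicts maximality, so $W=V$. By persistence again and Lemma \ref{lem_finite}, the group $T(\Phi)$ is finite for general $\Phi\in\cC$.

The base point free $\Phi\in\cC$ with $\Aut(f_\Phi)\neq\Gamma$ form a constructible set. Suppose that it is dense. Then it contains a dense open set $U$ on which $T(\Phi)$ is finite and (B) applies. Fix $\Phi\in U$. For each $\sigma\in T(\Phi)\setminus\Gamma$, choose a lift $g$, and let $c$ be the scalar by which $g$ acts on $\bar\Phi$. If $\sigma$ is an automorphism of $f_{\Phi+hx}$, then
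\[ \Phi^g+(h\circ g)x=c\,(\Phi+hx). \]
This is a closed condition on $h\in\cI$. The finitely many closed sets so obtained cover the nonempty open set $\{h\in\cI:\Phi+hx\in U\}$, so one of them is all of $\cI$. The corresponding $g$ contradicts (B).
\end{proof}

We verify (A) and (B) in two cases, according to whether the orbits of $\Gamma$ lie on lines. Recall that a general orbit has $n$ points.

\subsection{Groups with noncollinear orbits}
Suppose that $n=1$, or that a general orbit does not lie on a line. Then
\begin{equation}\label{eq_lines}
\text{each line contains at most $(n+1)/2$ points of a general orbit.}
\end{equation}
This is clear for $n=1$. Otherwise, a line containing $j\geq1$ points of the orbit is not $\Gamma$-stable. It meets a distinct translate in at most one point, so $2j-1\leq n$.

The next lemma is a form of Castelnuovo's classical argument with unions of hyperplanes.

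\begin{lem}\label{lem_pairing}
Let $Z$ be a multiset of at most $2r$ points of $\PP^N\setminus\{x\}$, with at most $r$ of them on any line through $x$. Then some form of degree $r$ is nonzero at $x$ and vanishes at each point of $Z$ to order at least its multiplicity.
\end{lem}

\begin{proof}
List $Z$ so that the points on each line through $x$ are consecutive. For $1\leq i\leq r$, the $i$-th and $(i+r)$-th points, if both are present, are not collinear with $x$. So some linear form vanishes on whichever of these two are present, but not at $x$. Multiply these $r$ forms.
\end{proof}

\begin{proof}[Proof of \textup{(A)}]
Let $\ell\neq0$ be a linear form vanishing on $W$, and let $x$ be general, so that $\ell(x)\neq0$. By \eqref{eq_lines}, Lemma \ref{lem_pairing} applies with $r=n-1$ to $\Gamma x\setminus\{x\}$ taken twice. It gives a form $P$ of degree $n-1$. Let $\ell_1,\dots,\ell_N$ be a basis of the linear forms vanishing at $x$, and let $v_1,\dots,v_N\in V$ give a basis of $V/kx$. Put
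\[ \Psi=\sum_{i=1}^N\Tr(\ell^{d-n}\ell_iP\,v_i). \]
Since $d>n$ and $W$ is $G$-stable, $\Psi$ vanishes on $W$. All terms of the transfers with $\gamma\neq1$ vanish to second order at $x$. Thus $\Psi(x)=0$, and $J_x(\Psi)=\ell(x)^{d-n}P(x)\sum_i\ell_i\otimes v_i$ is invertible.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $g\notin G$ and let $x$ be general. The set $(\Gamma x\setminus\{x\})\cup\Gamma gx$ has $2n-1$ points and omits $x$. By \eqref{eq_lines}, at most $(n-1)/2+(n+1)/2=n$ of them lie on a line through $x$. Since $d-1\geq n$, Lemma \ref{lem_pairing} gives a form $P\in R_{d-1}$ vanishing on this set but not at $x$. Then $h=\Tr(P)\in\cI$ has $h(x)\neq0$ and $h(gx)=0$. So $h\circ g$ is not a nonzero multiple of $h$.
\end{proof}

\subsection{Groups with collinear orbits}
Now suppose that $n\geq2$ and that every orbit lies on a line.

\begin{lem}\label{lem_collinear}
One of the following holds.
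\begin{enumerate}
\item[(a)] $\Gamma$ is a $p$-group.
\item[(b)] $V=V_0\oplus V_1$, and $G$ acts on $V_0$ and $V_1$ by distinct characters $\psi_0$ and $\psi_1$.
\item[(c)] In suitable coordinates $(x_0,x')$, the group $\Gamma$ consists of the maps
\[ (x_0,x')\mapsto(ax_0+\lambda(x'),\,x'),\qquad a\in\mu_e,\ \lambda\in\Lambda, \]
where $e>1$ and $\Lambda\neq0$ is a finite $\mu_e$-stable group of linear forms in $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) fails, then $G$ contains a diagonalizable nonscalar $g$. Since $x,gx,g^2x$ are always dependent, $g$ has exactly two eigenspaces $V_0,V_1$. We may assume $\dim V_1\geq2$. For nonzero $v_i\in V_i$, the orbit of $v_0+v_1$ spans the plane $\langle v_0,v_1\rangle$, so this plane is $G$-stable. Intersecting such planes shows that $G$ acts by scalars on $V_0$. Projecting them shows that it acts by scalars on $V/V_0$. If $\dim V_0\geq2$, then by symmetry $G$ acts by scalars on $V_1$, and (b) holds.

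If $\dim V_0=1$, the elements of $\Gamma$ have the form $(x_0,x')\mapsto(ax_0+\lambda(x'),x')$, where $a$ ranges over some $\mu_e$ with $e>1$. After adding a linear form in $x'$ to $x_0$, an element for which $a$ generates $\mu_e$ becomes diagonal. Let $\Lambda$ be the subgroup on which $a=1$. Then (b) holds if $\Lambda=0$, and (c) holds otherwise.
\end{proof}

In case (c), we lift $\Gamma$ to $\GL(V)$ by the displayed formula, and put $V_1=\{x_0=0\}$. Then $\chi$ is trivial on $\Gamma$. Indeed, it is trivial on the $p$-group $\Lambda$. It is trivial on $\mu_e$ by Proposition \ref{prop_bpf}, because $V_1$ is the only eigenspace of $\mu_e$ of dimension at least $2$.

\begin{proof}[Proof of \textup{(A)} in cases \textup{(a)} and \textup{(b)}]
Some nonzero linear form $\ell$ vanishing on $W$ is an eigenvector of $G$. There is a $v\neq0$ with $\ell^dv\in\cC$. In case (a), take a vector fixed by $\Gamma$. In case (b), if $\ell$ has character $\psi_i$, take $v\in V_{\psi_i^d/\chi}$; this space is nonzero by Proposition \ref{prop_bpf}. By \eqref{eq_norm}, the form $\ell^n$ has character $\nu$. Hence $\Nm(\ell')\ell^{d-n}v\in\cC$ for every linear form $\ell'$.

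Let $x$ be general. Choose a basis $\ell_1,\dots,\ell_N$ of the linear forms vanishing at $x$ such that $\ell_1,\dots,\ell_{N-1}$ cut out the line containing $\Gamma x$. Then $\ell_N$ vanishes at no other point of $\Gamma x$. Complete $v$ to a basis $v_1,\dots,v_{N-1},v$ of $V/kx$. Since $d-2\geq n-1$, some $P\in R_{d-2}$ vanishes on $\Gamma x\setminus\{x\}$ but not at $x$. Put
\[ \Psi=\sum_{i=1}^{N-1}\Tr(\ell\,\ell_iP\,v_i)+\Nm(\ell_N)\,\ell^{d-n}v. \]
This vanishes on $W$ and at $x$. The terms of the transfers with $\gamma\neq1$ vanish to second order at $x$. Therefore
\[ J_x(\Psi)=\ell(x)P(x)\sum_{i<N}\ell_i\otimes v_i+c\,\ell_N\otimes v \]
with $c\neq0$, which is invertible.
\end{proof}

\begin{proof}[Proof of \textup{(A)} in case \textup{(c)}]
Let $v_0=(1,0,\dots,0)$. Some nonzero linear form $\ell$ in $x'$ vanishes on $W$. This is clear if $v_0\in W$. If $v_0\notin W$, the stability of $W$ forces every $\lambda\in\Lambda$ to vanish on $W$.

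Put $Q=|\Lambda|$, $L=\prod_{\lambda\in\Lambda}(x_0+\lambda)$, and $\beta=\prod_{\lambda\neq0}\lambda$. Since $\mu_e$ acts freely on $\Lambda\setminus\{0\}$, we have $Q\equiv1\pmod e$, and so $L(ax_0+\lambda,x')=aL$. Thus $Lv_0$ commutes with $\Gamma$. For $v\in V_1$, the map $(L/x_0)v$ commutes with $\mu_e$, so
\[ \Psi_v=\sum_{g\in\Lambda}\big((L/x_0)\,v\big)^{g} \]
commutes with $\Gamma$. It has degree $Q-1$. On $V_1$ only the identity term survives, so $\Psi_v=\beta v$ there.

Let $x$ be a general point of $V_1$. Let $\ell_1,\dots,\ell_{N-1}$ be a basis of the linear forms in $x'$ vanishing at $x$, and let $v_1,\dots,v_{N-1}\in V_1$ give a basis of $V_1/kx$. Then
\[ \Psi=\ell^{d-Q}\Big(\sum_{i=1}^{N-1}\ell_i\Psi_{v_i}+Lv_0\Big) \]
lies in $\cC$ and vanishes on $W$ and at $x$. The map $J_x(\Psi)=\ell(x)^{d-Q}\beta(x)\big(\sum_i\ell_i\otimes v_i+x_0\otimes v_0\big)$ is invertible.
\end{proof}

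\begin{proof}[Proof of \textup{(B)}]
Suppose first that $\ell^{d-1}\in\cI$ for some nonzero linear form $\ell$. Let $g\notin G$ and let $x$ be general. Choose a linear form $\ell'$ that vanishes at $gx$ but nowhere on $\Gamma x$. By \eqref{eq_norm}, the form $h=\ell^{d-1-n}\Nm(\ell')$ lies in $\cI$. It has $h(x)\neq0$ and $h(gx)=0$, so (B) holds.

Such an $\ell$ exists in cases (a) and (c), and in case (b) if $\chi=\psi_i^{d-1}$ for some $i$. By Proposition \ref{prop_bpf}, what remains is case (b) with $\psi_0^d/\chi=\psi_1$ and $\psi_1^d/\chi=\psi_0$. Then $\dim V_0=\dim V_1\geq2$. Since $\psi_0^n=\psi_1^n$, the space $\cI$ contains $\ell_0^{n-1}\ell_1^{d-n}$ for all linear forms $\ell_i$ with character $\psi_i$.

Let $g$ be as in (B). By unique factorization, $\ell_0\circ g$ is proportional to $\ell_0$ or to $\ell_1$. As $\ell_1$ may vary, it is proportional to $\ell_0$. The same holds with the indices exchanged, so $g$ acts on each $V_i$ by a scalar $a_i$. In coordinates adapted to $V_0\oplus V_1$, the space $\cC$ is spanned by monomial maps. These include maps $\ell_1^dv$ and $\ell_0^n\ell_1^{d-n}v$ with $v\in V_0$, and a general $\Phi$ involves both. So $\Phi^g=c\Phi$ gives $a_0^n=a_1^n$. Since $\psi_0/\psi_1$ identifies $\Gamma$ with $\mu_n$, we conclude that $g\in G$.
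\end{proof}

Proposition \ref{prop_reduction} now gives Theorem \ref{thm_degrees} part \eqref{deg_general} for $N\geq2$.

\section{Realizability on the projective line}\label{sect_line}

Let $N=1$, let $\pi\colon\PP^1\to Y=\PP^1/\Gamma\cong\PP^1$ be the quotient, and let $B\subset Y$ be its set of branch points. Write $O_y=\pi^{-1}(y)$. We call $y$, and the orbit $O_y$, \emph{wild} if $p$ divides the order of the stabilizers in $O_y$. By the classification recalled in the Appendix, $|B|\leq3$. A $p$-irregular group has exactly one wild point, denoted $w$, and $|B|\leq2$.

\subsection{From rational maps to $1$-forms on the quotient}
We parametrize the maps commuting with $\Gamma$ by $1$-forms on $Y$. Over $\mathbb C$ the idea is known, as the correspondence between equivariant functions and automorphic forms of weight $2$; see \cite{ES,SA}. Sorting maps by their behavior at the special orbits follows \cite{MSW}. What we add is the local analysis at a wild point and the control of extra automorphisms.

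Let $\cR$ be the set of all rational maps other than the identity, including constant maps and maps of degree $1$. In an affine coordinate $z$, put
\[ \theta_f=\frac{dz}{z-f(z)}, \]
with $\theta_f=0$ if $f\equiv\infty$. This is a bijection from $\cR$ to the rational $1$-forms. Changing the coordinate to $(a_1z+a_2)/(a_3z+a_4)$ adds $-a_3\,dz/(a_3z+a_4)$ to every $\theta_f$. This has two consequences.

First, the principal part of $\theta_f$ at a point $x$ is the same in all coordinates that are finite at $x$. The order of the pole is the multiplicity $m_x$ of $x$ as a fixed point of $f$, and the residue is the \emph{index} of $x$. Both are preserved by $\Aut(f)$. The multiplicities sum to $\deg f+1$, and the indices sum to $1$ by the residue theorem. The principal parts determine $f$, since $\PP^1$ has no nonzero regular $1$-form.

Second, a difference $\theta_f-\theta_{f'}$ is independent of the coordinate, and conjugating both maps by $\sigma$ pulls it back by $\sigma$. Write $f\oplus\omega$ for the map whose form is $\theta_f+\omega$. The set $\cR^\Gamma$ is nonempty by Proposition \ref{prop_bpf} and Lemma \ref{lem_character}. As $\pi$ is Galois, for any $f_*\in\cR^\Gamma$ we have
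\begin{equation}\label{eq_torsor}
\cR^\Gamma=\{f_*\oplus\pi^*\omega:\omega\text{ a rational $1$-form on }Y\}.
\end{equation}

For each $y\in Y$, choose $x\in O_y$. Choose a coordinate $z$ in which $x=\infty$ and the stabilizer of $x$ is $\Lambda\rtimes\mu_e$. Here we allow $\Lambda=0$, and we put $Q=|\Lambda|$ and $e_y=e$. Let $c_y$ be the constant map $\infty$ if $y$ is wild, and the constant map $0$ otherwise. It commutes with the stabilizer.

The invariant field of the stabilizer is generated by $u=L(z)^{-e}$, where $L=\prod_{\lambda\in\Lambda}(z-\lambda)$, and $u$ is a formal local parameter on $Y$ at $y$. So for $f\in\cR^\Gamma$, the form $\theta_f-\theta_{c_y}$ is the pullback of a formal $1$-form $\rho_y(f)$ at $y$, and
\begin{equation}\label{eq_local}
\rho_y(f\oplus\pi^*\omega)=\rho_y(f)+\omega.
\end{equation}
Let $s_y\geq0$ be the order of the pole of $\rho_y(f)$, and let $r_y=\res\rho_y(f)$.

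\begin{lem}\label{lem_local}
Let $f\in\cR^\Gamma$ and $x\in O_y$.
\begin{enumerate}
\item If $y$ is not wild, then $m_x=0$ when $s_y=0$. Otherwise $m_x=1+(s_y-1)e$, and the index is $er_y$.
\item If $y$ is wild, then $m_x=1$ and the index is $1$ when $s_y\leq1$. Otherwise
\[ m_x=2-Q+(s_y-1)Qe\geq2. \]
\end{enumerate}
\end{lem}

\begin{proof}
The derivative $L'$ is a nonzero constant, and $p\nmid e$. So $u$ has order $Qe$ at $x$, and $du=-eL'L^{-e-1}dz$ has order $Q(e+1)-2$. Thus $u^{-s}du$ has order $-(2-Q+(s-1)Qe)$ at $x$. In particular, if $Q>1$ then a simple pole pulls back to a regular form. If $Q=1$, then $u=z^{-e}$, and pullback multiplies residues by $e$. Finally, in the coordinate $1/z$, the form $\theta_{c_y}$ has a simple pole of residue $1$ at $x$ if $y$ is wild, and it is zero otherwise.
\end{proof}

Let $\Delta_0$ be the divisor $w$ if $\Gamma$ is $p$-irregular, and $0$ otherwise. Let $\Delta(f)$ be the least divisor that dominates both $\Delta_0$ and $\sum_y s_y\,y$. Write
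\[ \Delta(f)=\Delta_0+\sum_{y\in E}y+\Delta', \]
where $E$ is the set of branch points in the support of $\Delta(f)-\Delta_0$. The \emph{type} of $f$ is the pair $(E,t)$, where $t=\deg\Delta'$.

Put $a_y=|O_y|$ if $y\in B$ is not wild. Put $b=|O_w|$ and $a_w=n-b(Q-1)$ if $\Gamma$ is $p$-irregular, and $b=0$ otherwise. Summing the multiplicities in Lemma \ref{lem_local} shows that a map of type $(E,t)$ has degree $d$, where
\begin{equation}\label{eq_degree}
d+1=b+\sum_{y\in E}a_y+tn.
\end{equation}

\begin{prop}\label{prop_types}
Let $E\subseteq B$ and $t\geq0$ satisfy \eqref{eq_degree} with $d\geq2$. The maps of type $(E,t)$ form a nonempty irreducible family of dimension $2t+|E|+\deg\Delta_0-1$. If $f$ is a general member, then $\Aut(f)$ preserves $O_y$ for each $y$ in the support of $\Delta(f)$.
\end{prop}

\begin{proof}
A $1$-form on $Y\cong\PP^1$ is determined by its principal parts, and these are subject only to the residue theorem. By \eqref{eq_torsor} and \eqref{eq_local}, the maps $f\in\cR^\Gamma$ therefore correspond bijectively to the finitely supported systems of principal parts of the $\rho_y$ satisfying
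\[ \sum_y r_y=\kappa, \]
where $\kappa$ is a constant. If $\Gamma$ is $p$-regular, the sum of the indices is $n\kappa$, so $\kappa=1/n\neq0$.

Let $\Delta=\Delta_0+\sum_{y\in E}y+\Delta'$, where $\Delta'$ is effective of degree $t$ and avoids $B\setminus E$. Then $\Delta\neq0$, and the maps with $\Delta(f)\leq\Delta$ form an affine space of dimension $\deg\Delta-1$. Equality $\Delta(f)=\Delta$ holds on a nonempty open subset. In the $p$-regular case this is because $\kappa\neq0$, so no nonzero linear function of the principal parts vanishes on the whole affine space. In the $p$-irregular case it is because $r_w$ has no effect on $\Delta(f)$ and can absorb the relation.

Since $H^1(Y,\Omega^1_Y(\Delta))=0$, these spaces form an affine bundle over the irreducible $t$-dimensional variety of divisors $\Delta'$. This proves the first assertion.

For general $f$, the divisor $\Delta'$ consists of $t$ distinct points outside $B$. The fixed points over each nonwild point $y$ of $\Delta$ are then simple, of index $e_yr_y$. For the reasons just given, these indices are pairwise distinct, and in the $p$-irregular case they differ from $1$. The fixed points over $w$ are multiple or have index $1$. So multiplicity and index distinguish the orbits of fixed points.
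\end{proof}

\subsection{Extra automorphisms}
Let $f$ be a general map of type $(E,t)$ and degree $d\geq2$, and let $S$ be the support of $\Delta(f)$. Call the type \emph{exceptional} if $\Aut(f)\neq\Gamma$.

\begin{lem}\label{lem_descend}
Let $\sigma\in\PGL_2(k)$ preserve each of two distinct orbits $O_{y}$ and $O_{y'}$, and let $u$ be a coordinate on $Y$ with divisor $y-y'$. Then $\sigma$ normalizes $\Gamma$ and descends to a map $\bar\sigma\colon u\mapsto\alpha u$ that preserves $B$. We have $\sigma\in\Gamma$ if and only if $\alpha=1$.
\end{lem}

\begin{proof}
The functions $u\circ\pi\circ\sigma$ and $u\circ\pi$ have the same divisor, so their ratio is a constant $\alpha$. The rest follows because $\Gamma$ is the deck group of $\pi$.
\end{proof}

\begin{lem}\label{lem_most}
If $|S|\geq2$ and $|S\cup B|\geq3$, then the type is not exceptional.
\end{lem}

\begin{proof}
Let $\sigma\in\Aut(f)$. By Proposition \ref{prop_types} and Lemma \ref{lem_descend}, it descends to a map $\bar\sigma$ that fixes $S$ pointwise and preserves $B$. If $|S|\geq3$ or $|S\cup B|=3$, then $\bar\sigma$ fixes three points, so $\bar\sigma=1$. Otherwise $|S\cup B|\geq4$, and $S$ contains a general point $y\notin B$. The set $(S\cup B)\setminus\{y\}$ has at least three points, so its stabilizer is finite. No nontrivial element of that stabilizer fixes the general point $y$. Again $\bar\sigma=1$.
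\end{proof}

\subsubsection{The remaining types for $p$-irregular groups}\label{sect_irregular}
Here $S=\{w\}$, or $S$ has two points and contains $B$. If $S=B=\{w\}$, then $\Gamma=\Lambda$ and \eqref{eq_degree} gives $d\leq1$. So we may write $S\cup B=\{w,y\}$ with $y\neq w$. Let $u$ be a coordinate on $Y$ with divisor $y-w$.

There is a unique $f_0\in\cR^\Gamma$ with $\Delta(f_0)=w$. Its fixed points are the points of $O_w$, all simple of index $1$. These data determine $f_0$, so it commutes with the whole stabilizer $\Stab(O_w)\subset\PGL_2(k)$. Since $\Delta(f)\leq2w+y$, we have
\[ f=f_0\oplus\pi^*\omega,\qquad\omega=c_1\,du+c_2\,\frac{du}{u}. \]
By Proposition \ref{prop_types}, $\Aut(f)$ consists of the $\sigma\in\Stab(O_w)$ that fix $\pi^*\omega$.

Suppose that $c_1\neq0$, and let $\sigma\in\Aut(f)$. Then $\sigma$ preserves $O_y$. Indeed, either $y\in S$, or else $c_2=0$ and $y\in B$, in which case $O_y$ is the set of zeros of $\pi^*\omega$. By Lemma \ref{lem_descend}, $\sigma$ descends to $u\mapsto\alpha u$, and the invariance of $\omega$ gives $\alpha=1$. So these types are not exceptional.

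Suppose that $c_1=0$. If $c_2=0$, then $d=b-1$ and $\Aut(f)=\Stab(O_w)$. If $c_2\neq0$, then $d=b-1+|O_y|$, and
\[ \Aut(f)=\Gamma^+:=\Stab(O_w)\cap\Stab(O_y), \]
because $du/u$ is invariant under scaling. In both cases the stated group acts on every map of the type, general or not. We compute these groups.
\begin{itemize}
\item Let $\Gamma=\Lambda\rtimes\mu_e$. Then $f_0$ is constant, so $c_2\neq0$ and $d=Q$. After a translation, $O_w=\{\infty\}$ and $O_y=\Lambda$. Hence $\Gamma^+=\Lambda\rtimes\mu(\Lambda)$.
\item Let $\Gamma=\PSL_2(\FF_q)$ or $\PGL_2(\FF_q)$. Then $O_w=\PP^1(\FF_q)$ and $O_y=\PP^1(\FF_{q^2})\setminus\PP^1(\FF_q)$. The degrees are $q$ and $q^2$, and both groups equal $\PGL_2(\FF_q)$.
\item Let $\Gamma=A_5$ and $p=3$. We may take $\Gamma\subset\PGL_2(\FF_9)$, so that $O_w=\PP^1(\FF_9)$. The type of degree $9$ is therefore exceptional. The group $\Gamma^+$ normalizes $\Gamma$, and no larger group in the classification has $A_5$ as a normal subgroup. So $\Gamma^+=\Gamma$.
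\item Let $\Gamma=D_{2m}$ and $p=2$. Then $O_w=\mu_m$ and $O_y=\{0,\infty\}$, so $\Gamma^+=\Gamma$. The group $\Stab(O_w)$ has a wild orbit of size $m$. So it is either $\Gamma$ or a conjugate of $\PGL_2(\FF_q)$ with $q=m-1$. Since $D_{2(q+1)}\subseteq\PGL_2(\FF_q)$, it is larger than $\Gamma$ exactly when $m-1$ is a power of $2$ and $m\neq3$.
\end{itemize}

\subsubsection{The remaining types for $p$-regular groups}\label{sect_regular}
If $|S|=2$ and $B\subseteq S$, then $\Gamma$ is trivial or cyclic, and \eqref{eq_degree} gives $d=1$. So $|S|=1$. The fixed points of $f$ form a single orbit $O$ of size $d+1\geq 3$, and all are simple of index $1/(d+1)$. These data determine $f$, so $\Aut(f)=\Gamma':=\Stab(O)$.

Suppose first that $|O|=n$. If $\Gamma=C_m$, then $\Gamma'$ contains a dihedral group for every such $O$, and the type is exceptional, with $d=m-1$.

If $|O|=n$ and $\Gamma$ is not cyclic, then $\Gamma$ fixes no point and has finite normalizer. By the classification, the groups of order at most $n^3$ that fix no point lie in finitely many conjugacy classes. Since the normalizer of $\Gamma$ is finite, only finitely many of these groups contain $\Gamma$, and $\Gamma'$ is one of them. The general orbit $O$ avoids the points with nontrivial stabilizer in any of these groups. So $\Gamma'$ acts freely on $O$, and $\Gamma'=\Gamma$.

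Now suppose that $|O|<n$. The possibilities are
\[ D_{2m}:\ d=m-1;\qquad A_4:\ d=3,5;\qquad S_4:\ d=5,7,11;\qquad A_5:\ d=11,19,29. \]
In each of these degrees, \eqref{eq_degree} shows that $\End_d^\Gamma$ consists of one map, or of two maps exchanged by the normalizer of $\Gamma$. Assume that $\Gamma'\neq\Gamma$.

If $\Gamma'$ is $p$-regular, then $O$ is an orbit of $\Gamma'$ with nontrivial stabilizers. Comparing the orbit sizes in Table \ref{tab_orbits} leaves only $\Gamma=A_4$, $\Gamma'=S_4$, $d=5$. This case does occur, since $S_4$ normalizes $A_4$ and so preserves its unique orbit of size $6$.

If $\Gamma'$ is $p$-irregular, its wild orbit consists of fixed points of $f$ by Lemma \ref{lem_local}, so it equals $O$. We have $p\neq2$, because $n$ is even. Table \ref{tab_orbits} then shows that $d=|O|-1$ is a power of $p$.

Conversely, let $d$ be a power of $p$ in the list above. The map $z^d$ has automorphism group $\PGL_2(\FF_d)$, which properly contains a conjugate of $\Gamma$ by the Appendix. So $f$ is conjugate to $z^d$, and the type is exceptional.

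\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm_line}]
By Proposition \ref{prop_types}, the admissible degrees are the integers $d\geq2$ of the form \eqref{eq_degree}. Substituting the values in Table \ref{tab_orbits} gives the second column of Table \ref{tab_degrees}. For example, for $\PSL_2(\FF_q)$ and $\PGL_2(\FF_q)$, the four subsets $E$ give
\[ d-tn=q,\quad q^2,\quad n+1+q-q^2,\quad n+1. \]
By Lemma \ref{lem_most} and Sections \ref{sect_irregular} and \ref{sect_regular}, the degrees of the exceptional types are those in the third column. So $\Gamma$ is realizable in all other admissible degrees. In each degree of the third column, \eqref{eq_degree} has no solutions $(E,t)$ besides the exceptional ones. We have seen that every map of an exceptional type has extra automorphisms, so $\Gamma$ is not realizable in these degrees.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_degrees}]
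Part \eqref{deg_general} was proved in Section \ref{sect_extra} for $N\geq2$. For $N=1$, the locus $\End_d^\Gamma$ is a finite union of the irreducible families of Proposition \ref{prop_types}, and every exceptional type has $d\leq n$. This gives part \eqref{deg_general} for all $N$. Part \eqref{deg_criterion} then follows from Proposition \ref{prop_bpf}, and part \eqref{deg_explicit} from Lemma \ref{lem_character}. The congruences in part \eqref{deg_explicit} have a solution with $n<d\leq2n$, which is $n+1$ if $n_p=1$.
\end{proof}

\section{Fields of definition}\label{sect_fields}

Let $k=\bar K$. If $f$ is defined over $K$, then $\Aut(f)$ is Galois stable. We prove the converse in Theorem \ref{thm_main}, so let $K$ be perfect and let $\Gamma$ be Galois stable.

\subsection{Infinite fields}

\begin{proof}[Proof of Theorem \ref{thm_main} for infinite $K$]
Take $d$ as in Theorem \ref{thm_degrees} part \eqref{deg_explicit}, and $\chi$ as in Lemma \ref{lem_character}. By the second identity in \eqref{eq_norm}, the character $\chi$ commutes with the Galois action. So $\cC_\chi$ is Galois stable, and it has a basis defined over $K$. By Proposition \ref{prop_bpf} and Theorem \ref{thm_degrees} part \eqref{deg_general}, a nonempty open subset of $\cC_\chi$ gives maps with automorphism group $\Gamma$. Since $K$ is infinite, this subset has a $K$-point.
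\end{proof}

\subsection{Finite fields}
Over $K=\FF_q$, an open set need not have a rational point. We use instead a family of perturbed Frobenius maps, none of which has base points. Choose a power $r$ of $q$ with $\Gamma\subseteq\cG:=\PGL_{N+1}(\FF_r)$. For a vector or matrix $M$, let $M^{(i)}$ be obtained by raising each entry to the power $r^i$.

Let $s\geq1$ and $\delta=r^s(r-1)$. Since $\FF_r^\times$ acts trivially on $R_\delta$, the group $\cG$ acts on $R_\delta$ through lifts to $\GL_{N+1}(\FF_r)$. For $h\in R_\delta$, put
\[ \Phi_h=x^{(s+1)}+h\,x^{(s)}. \]

\begin{lem}\label{lem_frobenius}
Suppose that $h$ vanishes on $\PP^N(\FF_r)$ and that $Dh\neq0$. Then $\Phi_h$ is base point free, and $\Aut(f_{\Phi_h})$ is the stabilizer of $h$ in $\cG$.
\end{lem}

\begin{proof}
If $\Phi_h(x)=0$ with $x\neq 0$, then $x^{(s+1)}$ is proportional to $x^{(s)}$, so $x\in\PP^N(\FF_r)$. But then $h(x)=0$ and $x^{(s+1)}=0$, which is absurd.

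For $g\in\GL_{N+1}(\FF_r)$ we have $\Phi_h^g=\Phi_{h\circ g}$, so the stabilizer of $h$ acts by automorphisms. Conversely, let $\Phi_h^g=c\Phi_h$ with $g\in\GL(V)$. Differentiating gives
\[ D(h\circ g)\otimes g^{-1}g^{(s)}x^{(s)}=c\,Dh\otimes x^{(s)}. \]
So a general vector is an eigenvector of $g^{-1}g^{(s)}$, and this matrix is scalar. Rescale $g$, and $c$ with it, so that $g^{(s)}=g$. The equation $\Phi_h^g=c\Phi_h$ becomes
\[ Mx^{(s+1)}=\phi\,x^{(s)},\qquad M=g^{-1}g^{(1)}-c,\quad\phi=ch-h\circ g. \]
The $i$-th coordinate on the left is thus divisible by $x_i$. So $M$ is diagonal, and $\phi=M_{ii}x_i^\delta$ for every $i$. Hence $M=0$ and $\phi=0$. In particular $g^{(1)}=cg$, so the image of $g$ lies in $\cG$. Repeating the computation with a lift in $\GL_{N+1}(\FF_r)$ gives $c=1$ and $h\circ g=h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $K=\FF_q$]
Let $A\subseteq R_\delta$ be the space of $\Gamma$-invariant forms that vanish on $\PP^N(\FF_r)$. It is Galois stable, so it has $q^{\dim A}$ points over $\FF_q$. By Lemma \ref{lem_frobenius}, we need one of them to avoid the subspaces
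\[ \{h\in A:Dh=0\}\qquad\text{and}\qquad\{h\in A:h\circ\sigma=h\},\quad\sigma\in\cG\setminus\Gamma. \]

Fix $j$ with $q^j>|\cG|$. Choose points $y_1,\dots,y_j\notin\PP^N(\FF_r)$ whose $\cG$-orbits are free and distinct. For large $s$, there is a form $P\in R_\delta$ with arbitrarily prescribed $1$-jets at the $y_i$ that vanishes on $\PP^N(\FF_r)$ and vanishes to second order at all other points of these orbits. Then $h=\sum_{\gamma\in\Gamma}P\circ\gamma$ lies in $A$. It has the same $1$-jets as $P$ at the $y_i$, and it vanishes at $\sigma y_i$ for every $\sigma\in\cG\setminus\Gamma$.

So each of the subspaces above has codimension at least $j$ in $A$, and contains at most $q^{\dim A-j}$ points over $\FF_q$. There are at most $|\cG|<q^j$ of these subspaces, so they do not cover the $\FF_q$-points of $A$.
\end{proof}

\subsection{Imperfect fields}

\begin{prop}\label{prop_imperfect}
Let $K=\FF_p(t)$. There is a subgroup of $\PGL_{3p}(K)$ of order $p^3$ that commutes with no endomorphism of degree at least $2$ defined over $K$.
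\end{prop}

\begin{proof}
Let $U=K(t^{1/p})$, viewed as a $K$-vector space, and work on $K^3\otimes U$. Let $\Gamma$ be generated by $\FF_p^2$, acting on the first factor as in Remark \ref{rmk_examples}(2), and by the multiplication $g$ by $t^{1/p}$ on the second factor. Suppose that $0\neq\Phi\in\cC_\chi$ has degree $d\geq2$ and is defined over $K$. Then $\chi(g)\in K$ and $\chi(g)^p=\chi(t)=t^{d-1}$. Hence $p\mid d-1$, and in particular $p\nmid d$.

Extend scalars to $k$. For $u\in U$ and $\varphi\in U^*$, the map $y\mapsto(1\otimes\varphi)\Phi(y\otimes u)$ on $k^3$ commutes with $\FF_p^2$. By \eqref{eq_radial}, for $y$ in the plane $y_0=0$ we therefore have
\[ \Phi(y\otimes u)=y\otimes F(y,u), \]
where $F$ has $p$ components, each bihomogeneous of bidegree $(d-1,d)$. These are $p$ sections of an ample line bundle on the $p$-dimensional variety $\PP^1\times\PP^{p-1}$, so they have a common zero. Thus $\Phi$ has a base point.
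\end{proof}

\section*{Appendix}

We record the facts about finite subgroups of $\PGL_2(k)$ that are used in Section \ref{sect_line}. They go back to Dickson \cite{Dickson}. See Faber \cite{Faber} for the conjugacy classes and Valentini-Madan \cite{VM} for the ramification.

\begin{itemize}
\item Every finite subgroup of $\PGL_2(k)$ is conjugate to a group in Table \ref{tab_orbits}. Apart from the groups $\Lambda\rtimes\mu_e$, each entry is a single conjugacy class.
\item The table lists all the orbits with nontrivial stabilizers. The wild orbit has size $b$, and its stabilizers have Sylow $p$-subgroups of order $Q$. We include $a_w=n-b(Q-1)$ for use in \eqref{eq_degree}.
\item The group $\PGL_2(\FF_q)$ contains $D_{2(q+1)}$. It contains $S_4$ if $q$ is odd, and it contains $A_5$ if $q\equiv\pm1\pmod5$.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{lcccl}
\toprule
$\Gamma$ & $b$ & $Q$ & $a_w$ & Sizes $a_y$ of the other orbits\\
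\midrule
$1$ & $0$ & & & none\\
$C_m$ & $0$ & & & $1,1$\\
$D_{2m}$, $p\neq2$ & $0$ & & & $2,m,m$\\
$A_4$, $p\neq2,3$ & $0$ & & & $4,4,6$\\
$S_4$, $p\neq2,3$ & $0$ & & & $6,8,12$\\
$A_5$, $p\neq2,3,5$ & $0$ & & & $12,20,30$\\
\midrule
$\Lambda\rtimes\mu_e$ & $1$ & $|\Lambda|$ & $n-Q+1$ & $Q$ if $e>1$; none if $e=1$\\
$D_{2m}$, $p=2$ & $m$ & $2$ & $m$ & $2$\\
$A_5$, $p=3$ & $10$ & $3$ & $40$ & $12$\\
$\PSL_2(\FF_q)$, $\PGL_2(\FF_q)$ & $q+1$ & $q$ & $n-q^2+1$ & $q^2-q$\\
\bottomrule
\end{tabular}
\medskip
\caption{Finite subgroups of $\PGL_2(k)$ and their special orbits.}
\label{tab_orbits}
\end{table}

\end{document}
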